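\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\bar{M}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}
\begin{center}
\textbf{\textsf{Convergence of boundary field lines of smooth Beltrami flows and a characterisation of their boundary dynamics}}
\end{center}
\begin{center}
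Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} We show that the boundary field lines of a smooth Beltrami field, tangent to the boundary of a compact $3$-manifold with $H^1_{dR}=\{0\}$, have uniformly bounded length. Each non-constant one joins two distinct zeros and has a limit secant at both ends. This rules out the infinite limit sets left open by a theorem of Gerner, with no analyticity and no hypothesis on the zeros. The result follows from an inequality between length and circulation, which holds on compact boundary components of any genus.

We then determine all possible boundary dynamics. On any compact, oriented $3$-manifold, a vector field on the boundary is the restriction of a non-trivial curl eigenfield, for some metric extending the given boundary metric, if and only if its dual $1$-form is closed and has no zero of infinite order.}

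\section{Introduction}
A smooth vector field $X$ on an oriented Riemannian $3$-manifold $(\M,g)$ is a \textbf{weak Beltrami field} if
\begin{equation}\label{I1}
\curl X=\lambda X\quad\text{and}\quad\dv X=0
\end{equation}
for a locally bounded function $\lambda$. Such fields describe force-free magnetic fields and an important class of steady Euler flows \cite{AK}. If $X$ is tangent to $\partial\M$, it induces a flow on this surface, and that flow is our subject.

Gerner \cite[Theorem 2.1]{G1} studied it for $X\not\equiv0$ and compact $\M$ with $H^1_{dR}(\M)=\{0\}$. He observed that it is a gradient flow. He proved that the set $K$ of boundary zeros is nowhere dense, with at least two points on each boundary component, and that the other boundary field lines are embedded copies of $\R$. Their limit sets lie in $K$ and consist of one point or of infinitely many. Convergence was obtained under the extra assumption that only finitely many zeros are non-isolated \cite[Corollary 2.2]{G1}. Later he proved strong unique continuation at the boundary and showed, for smooth $\lambda$, that $K$ is countably $1$-rectifiable; see \cite{G2} and \cite{G3}. Zero sets of real analytic Beltrami fields are classified in \cite{G4}.

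When all data are analytic up to the boundary, the boundary field lines converge by {\L}ojasiewicz's theorem \cite{Lo}, and their secants converge by \cite{KMP}. A smooth gradient flow on a surface, however, can have a whole circle as a limit set \cite{PM}, so a bound on the dimension of $K$ does not by itself give convergence. This leaves two questions, which to our knowledge have not been answered.

\medskip
\noindent\textit{Do the boundary field lines in Gerner's theorem always converge? Which flows occur on the boundary at all?}
\medskip

\noindent\textit{First:} We bound the length of a boundary field line in terms of the circulation of $X$ along it, with no topological assumption. In the setting of \cite{G1} this gives convergence and a uniform length bound. We compare field lines with the \emph{talweg}, the set where the gradient is smallest on each level of the potential. This method is due to Kurdyka \cite{Ku} and D'Acunto--Kurdyka \cite{DK} for definable and polynomial functions; see also \cite{BDLM}. The new point is that, on a surface, one of three explicit weights gives a talweg of finite length whenever the gradient vanishes to finite order.

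\medskip
\noindent\textit{Second:} We show that closedness and finite vanishing order are the only restrictions on the boundary field, if the metric in the interior is free. Earlier existence results include the local Cauchy--Kovalevskaya theorem of Enciso and Peralta-Salas for analytic data \cite[Theorem 3.1]{EP} and the correspondence of Etnyre and Ghrist for fields without zeros \cite{EG}. Cardona and Kepplinger \cite{CK} recently treated non-degenerate zeros, and prescribed germs at such zeros on closed manifolds using Eliashberg's $h$-principle \cite{El}. Our last step uses the $h$-principle in the same way. The main work comes before it, since our data are only smooth and their zeros may be degenerate and non-isolated.

\section{Main results}
\textbf{Conventions:} A $3$-manifold $(\M,g)$ is connected, oriented and smooth, with a smooth metric and, in this paper, non-empty boundary. Its interior is $M$. As in \cite{G1}, it is \emph{simple} if $H^1_{dR}(\M)=\{0\}$. Vector fields are smooth up to the boundary, and $X^\flat$ is the $1$-form dual to $X$. A smooth function or tensor is \emph{flat} at a point if its Taylor series there is zero. We write $\gamma_p$ for the field line starting at $p$, $\omega(p)$ for its forward limit set, $\ell$ for length and $\HH$ for one-dimensional Hausdorff measure. A \emph{segment} $\sigma$ is the restriction of a field line to a compact time interval. Its \emph{circulation} is $\int_\sigma X^\flat=\int_\sigma|X|\,ds$.

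\begin{thm}\label{T1}
Let $(\M,g)$ be a $3$-manifold and let $X\not\equiv0$ be a weak Beltrami field tangent to the boundary. Let $S$ be a compact component of $\partial\M$ and $K_S:=\{p\in S\mid X(p)=0\}$.
\begin{itemize}
\item[(i)] $\HH(K_S)<\infty$.
\item[(ii)] For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that every segment $\sigma$ in $S$ satisfies
\begin{equation}\label{M1}
\ell(\sigma)\le\varepsilon+C_\varepsilon\int_\sigma X^\flat\le\varepsilon+C_\varepsilon\max_S|X|\;\tilde d(\sigma).
\end{equation}
Here $\tilde d(\sigma)$ is the distance between the endpoints of a lift of $\sigma$ to the Riemannian universal cover $\tilde S$.
\item[(iii)] For every $p\in S\setminus K_S$ exactly one of the following holds, and likewise in backward time.
\begin{itemize}
\item[(a)] $\gamma_p|_{[0,\infty)}$ has finite length and converges to a point $p_+\in K_S$. In normal coordinates of $S$ centred at $p_+$, the secants $\gamma_p(t)/|\gamma_p(t)|$ converge.
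\item[(b)] $\gamma_p|_{[0,\infty)}$ has infinite length, its arclength parametrisation lifts to a quasi-geodesic ray in $\tilde S$, and $\omega(p)\setminus K_S$ is dense in $\omega(p)$.
\end{itemize}
In particular, a limit set contained in $K_S$ is a single point.
\end{itemize}
\end{thm}

The constants depend on $X$, $g$ and $S$, but not on the field line. Case (b) occurs for $X=(\sin x_3,\cos x_3,0)$ on $\mathbb{T}^2\times[0,1]$. Under the hypotheses of \cite[Theorem 2.1]{G1} it does not occur, and we obtain the following strengthening of that theorem.

\begin{cor}[Boundary field lines on simple $3$-manifolds]\label{C2}
Let $(\M,g)$ be a compact, simple $3$-manifold with $N$ boundary components, and let $X\not\equiv0$ be a weak Beltrami field tangent to the boundary. Then the set $K$ of boundary zeros satisfies $\#K\ge2N$ and $\HH(K)<\infty$, and
\[
\sup_{p\in\partial\M}\ell(\gamma_p)<\infty .
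\]
For every $p\in\partial\M\setminus K$, the field line $\gamma_p$ is an embedding of $\R$. It converges as $t\to\pm\infty$ to two distinct zeros $p_\pm\in K$ and has a limit secant at both.
\end{cor}

Theorem \ref{T1} uses the Beltrami equation only through the next lemma. Closedness was observed in \cite{G1}, and the second assertion rests on \cite{G3}.

\begin{lem}\label{L3}
Let $X\not\equiv0$ be a weak Beltrami field on a $3$-manifold, tangent to the boundary, and let $Y$ be its restriction to $\partial\M$. Then $Y^\flat$ is a closed and nowhere flat $1$-form on $\partial\M$.
\end{lem}

The other ingredient is an integrated form of the Kurdyka--{\L}ojasiewicz inequality for smooth functions of two variables.

\begin{prop}\label{P4}
Let $f$ be a smooth function on a Riemannian surface without boundary, and suppose that $df$ is not flat at $p$. Then there is a closed coordinate disc $B$ centred at $p$ such that
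\[
\int_\R\frac{dt}{\mu(t)}<\infty,\qquad\text{where }\ \mu(t):=\inf\{|\grad f(q)|\mid q\in B,\ f(q)=t\}\in[0,\infty].
\]
\end{prop}

This fails in dimension three. If $f_0$ is the planar example of \cite{PM}, then $f_0(x_1,x_2)+x_3^2$ has a nowhere flat differential and a bounded, non-convergent gradient line.

Our second theorem is the converse of Lemma \ref{L3}.

\begin{thm}[Characterisation of boundary dynamics]\label{T5}
Let $(\M,g_0)$ be a compact $3$-manifold, $h$ the induced metric on $\partial\M$, and $Y$ a smooth vector field on $\partial\M$. The following are equivalent.
\begin{itemize}
\item[(i)] $Y$ is the restriction of a weak Beltrami field $X\not\equiv0$ for some metric on $\M$ inducing $h$.
\item[(ii)] The $1$-form $h(Y,\cdot)$ is closed and nowhere flat.
\item[(iii)] For every constant $\lambda\neq0$ there are a smooth metric $g$, with $g-g_0$ flat at every boundary point, and a vector field $X\not\equiv0$ such that $\curl_gX=\lambda X$ on $\M$ and $X|_{\partial\M}=Y$.
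\end{itemize}
\end{thm}

It follows that the bounds on $K$ in Corollary \ref{C2} are sharp, and that convergence cannot be derived from the classical {\L}ojasiewicz inequality.

\begin{cor}\label{C6}
Let $\M$ be compact and simple, with $N$ boundary components, and let $\lambda\in\R\setminus\{0\}$. Each of the following occurs for some smooth metric and some solution of $\curl X=\lambda X$ tangent to the boundary.
\begin{itemize}
\item[(i)] $K$ is the union of $2N$ points and any prescribed closed subset $Z$ of a smoothly embedded circle in $\partial\M$. For example, $Z$ may be empty or a Cantor set of positive length.
\item[(ii)] There are no $C,\kappa>0$ such that $\ell(\sigma)\le C(\int_\sigma X^\flat)^\kappa$ for all boundary segments $\sigma$. In particular, the additive term $\varepsilon$ in the first inequality of \eqref{M1} is needed.
\end{itemize}
\end{cor}

\section{Proof of Theorem \ref{T1}}
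We begin with Lemma \ref{L3} and Proposition \ref{P4}.

\head{Proof of Lemma \ref{L3}:}
Let $\iota:\partial\M\to\M$ be the inclusion. Tangency gives $dY^\flat=\iota^*dX^\flat=\lambda\,\iota^*(\star X^\flat)=0$.

We use the following case of \cite[Theorem 2.2]{G3}, which extends \cite{AKS} to the boundary. \emph{Let $\eta$ be a smooth form on a connected, oriented Riemannian manifold with boundary. Suppose that its normal part vanishes on the boundary and that $|d\eta|^2+|d^*\eta|^2\le C|\eta|^2$ on each compact set, with $C$ depending on the set. If $\eta$ is flat at a boundary point, then $\eta\equiv0$.} By \eqref{I1} this applies to $X^\flat$, so every boundary zero $p$ of $X$ has a finite order $k\ge1$.

Choose coordinates centred at $p$ in which $\M=\{x_3\ge0\}$ and $g_{ij}(0)=\delta_{ij}$. Write $X=P+O(|x|^{k+1})$, with $P\ne0$ a homogeneous polynomial field of degree $k$. Since $\lambda X=O(|x|^k)$, the terms of degree $k-1$ in \eqref{I1} show that the Euclidean curl and divergence of $P$ vanish. Hence
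\[
\partial_3P^1=\partial_1P^3,\qquad\partial_3P^2=\partial_2P^3,\qquad\partial_3P^3=-\partial_1P^1-\partial_2P^2 .
\]
If $P$ vanished on $\{x_3=0\}$, then by induction so would every $\partial_3^jP$, and $P$ would be zero. Since $P^3$ vanishes on this plane, $P^1$ or $P^2$ does not. Thus $Y$ has order $k$ at $p$. $\square$

\medskip
The next lemma is known, compare \cite{B}. We include its short proof.

\begin{lem}\label{L7}
Let $u$ be smooth near $0\in\R^2$ and not flat at $0$. Then the zero set $Z$ of $u$ in a sufficiently small neighbourhood of $0$ lies in a finite union of embedded $1$-dimensional submanifolds, and $\HH(Z)<\infty$.
\end{lem}

\head{Proof of Lemma \ref{L7}:}
We may assume that $u$ vanishes at $0$, to order $m\geq1$. After a linear change of coordinates, $\partial_1^mu$ and $\partial_2^mu$ have no zeros in an open square about $0$, of side $a$ say. We work in this square. Every zero of $u$ has order at most $m$, so $Z$ is covered by the submanifolds $\{\partial^\tau u=0,\ d\partial^\tau u\neq0\}$ with $|\tau|\le m-1$. Split $Z$ into disjoint Borel subsets of these, and let $v$ be a unit tangent vector. The one-dimensional area formula gives, for smooth $F$ and Borel $\rho\ge0$,
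\begin{equation}\label{area}
\int_Z\rho\,|dF(v)|\,d\HH=\int_\R\ \sum_{q\in Z,\,F(q)=t}\rho(q)\,dt .
\end{equation}
By Rolle's theorem, each horizontal or vertical line meets $Z$ at most $m$ times. Apply \eqref{area} with $\rho=1$ and $F=x_1,x_2$. Since $|v_1|+|v_2|\ge1$, we get $\HH(Z)\le2ma$. $\square$

\head{Proof of Proposition \ref{P4}:}
Take coordinates $(x,y)$ centred at $p$. Put $G:=|\grad f|^2$ and $\{u,v\}:=u_xv_y-u_yv_x$. The function $G$ is comparable to $f_x^2+f_y^2$, so it is not flat at $p$. We have
\[
\{f,e^xG\}=e^x\big(\{f,G\}-Gf_y\big),\qquad\{f,e^yG\}=e^y\big(\{f,G\}+Gf_x\big).
\]
Suppose that $\{f,wG\}$ were flat at $p$ for all three weights $w\in\{1,e^x,e^y\}$. Then $Gf_x$ and $Gf_y$ would be flat. Formal power series form an integral domain, so $f_x$ and $f_y$ would be flat, contrary to the hypothesis. We can therefore fix a weight $w$ for which $J:=\{f,wG\}$ is not flat at $p$.

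By Lemma \ref{L7}, for a small closed disc $B$ the set
\[
\Gamma:=(B\cap\{J=0\})\cup\partial B
\]
has finite $\HH$-measure and lies in finitely many $1$-dimensional submanifolds.

Let $t\in f(B)$ be a regular value of $f$, and let $q_t$ minimise $wG$ on the compact set $B\cap f^{-1}(t)$. Either $q_t\in\partial B$, or $J(q_t)=0$ by the Lagrange multiplier rule. So $q_t\in\Gamma$, and minimality gives
\[
0<|\grad f(q_t)|\le c\,\mu(t),\qquad c:=\Big(\max_Bw\big/\min_Bw\Big)^{1/2}.
\]
The function $\mu$ is lower semicontinuous, hence measurable, and $1/\mu=0$ outside $f(B)$. By Sard's theorem almost every value is regular. Formula \eqref{area}, applied with the Riemannian metric on $\Gamma':=\Gamma\cap\{df\ne0\}$, now yields
\[
\int_\R\frac{dt}{\mu(t)}\le c\int_\R\sum_{q\in\Gamma',\,f(q)=t}\frac{dt}{|\grad f(q)|}
=c\int_{\Gamma'}\frac{|df(v)|}{|\grad f|}\,d\HH\le c\,\HH(\Gamma)<\infty.\qquad\square
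\]

\head{Proof of Theorem \ref{T1}:}
Let $Y:=X|_S$. By Lemma \ref{L3}, near each point of $S$ the set $K_S$ lies in the zero set of a non-flat component of $Y$. Lemma \ref{L7} and compactness give (i).

\head{Step 1:} \textit{Claim:} Statement (ii) holds.

\head{Proof of claim:}
By Lemma \ref{L3} and Proposition \ref{P4}, there are finitely many closed discs $B_j$ whose interiors cover $S$, such that $Y=\grad f_j$ near $B_j$ and the corresponding functions $1/\mu_j$ are integrable. Choose $r_0>0$ so that every curve of length at most $r_0$ lies in one of the $B_j$. It suffices to treat $\varepsilon\le r_0$. By absolute continuity of the integral, there is $\eta>0$ such that $\int_Idt/\mu_j<\varepsilon$ for all $j$ and all intervals $I$ with $|I|<\eta$.

Let $\sigma$ be a segment of length exactly $\varepsilon$, contained in $B_j$. Along $\sigma$, the derivative of $f_j$ with respect to arclength is $|Y|>0$. So $f_j$ parametrises $\sigma$ by an interval $I$ of length $\int_\sigma X^\flat$, and
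\[
\varepsilon=\int_I\frac{dt}{|Y|}\le\int_I\frac{dt}{\mu_j(t)} .
\]
Hence $\int_\sigma X^\flat\ge\eta$. An arbitrary segment $\sigma$ contains $\lfloor\ell(\sigma)/\varepsilon\rfloor$ non-overlapping segments of length $\varepsilon$. Therefore $\int_\sigma X^\flat\ge\eta(\ell(\sigma)/\varepsilon-1)$, which is the first inequality in \eqref{M1} with $C_\varepsilon=\varepsilon/\eta$. The second holds because the lift of $Y^\flat$ to $\tilde S$ has a primitive with Lipschitz constant $\max_S|X|$. $\square$

\head{Step 2:} \textit{Claim:} If $\gamma_p|_{[0,\infty)}$ has infinite length, then (b) holds.

\head{Proof of claim:}
By \eqref{M1}, the points of the lift with arclength parameters $s$ and $s'$ are at a distance between $(|s-s'|-1)/C$ and $|s-s'|$, where $C=C_1\max_S|X|$. So the lift is a quasi-geodesic ray.

Let $q\in\omega(p)$ and $\varepsilon>0$, and choose $t_n\to\infty$ with $\gamma_p(t_n)\to q$. By \eqref{M1}, the segment of length $2\varepsilon$ starting at time $t_n$ has circulation at least $\varepsilon/C_\varepsilon$. It therefore contains a point where $|Y|\ge1/(2C_\varepsilon)$. A subsequence of these points converges to a point of $\omega(p)\setminus K_S$ within distance $2\varepsilon$ of $q$. $\square$

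\head{Step 3:} \textit{Claim:} If $\gamma_p|_{[0,\infty)}$ has finite length, then (a) holds.

\head{Proof of claim:}
The curve converges to a point $p_+$. This point is fixed by the flow, so $p_+\in K_S$, and it is not reached in finite time. Let $(r,\theta)$ be normal polar coordinates at $p_+$, and let $f$ be the local potential of $Y$ with $f(p_+)=0$. By Lemma \ref{L3}, $f$ has a leading Taylor term $r^m\phi(\theta)$, where $m\ge2$ and $\phi\not\equiv0$ is a trigonometric polynomial. Along the tail of $\gamma_p$, lift $\theta$ to $\R$ and change time by $ds=r^{m-2}dt$. Then
\begin{equation}\label{polar}
\frac{d\log r}{ds}=m\phi(\theta)+O(r),\qquad\frac{d\theta}{ds}=\phi'(\theta)+O(r).
\end{equation}
Since $r\to0$, the first equation forces $s\to\infty$.

If $\phi$ is constant, it must be negative. Then $r$ decays exponentially in $s$, so $d\theta/ds$ is integrable and $\theta$ converges.

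Otherwise $\phi'$ has isolated zeros and takes both signs. If $\phi'(\theta_0)\ne0$, then by \eqref{polar}, for large $s$, the function $\theta$ can cross the levels $\theta_0+2\pi\mathbb{Z}$ only in the direction given by the sign of $\phi'(\theta_0)$. Using one such $\theta_0$ of each sign, we see that $\theta$ is bounded. If $\liminf\theta<\limsup\theta$, some level $\theta_0$ with $\phi'(\theta_0)\ne0$ would be crossed in both directions at arbitrarily late times, which is impossible. So $\theta$ converges. This proves the claim and the theorem. $\square$

\head{Proof of Corollary \ref{C2}:}
Every component of $\partial\M$ is a sphere \cite[Corollary 2.5]{G1}. By Lemma \ref{L3}, $X|_{\partial\M}=\grad f$ for a function $f$ that is non-constant on each component. Its maxima and minima give $\#K\ge2N$, and Theorem \ref{T1}(i) gives $\HH(K)<\infty$. Every boundary segment has circulation at most $\max f-\min f$. So \eqref{M1} bounds all lengths uniformly, and case (a) holds in both time directions. Finally, $f\circ\gamma_p$ has positive derivative for $p\notin K$. Hence $\gamma_p$ is an embedding and $f(p_-)<f(p_+)$. $\square$

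\section{Proof of Theorem \ref{T5}}
A curl eigenfield with non-zero eigenvalue is divergence-free, so (iii) implies (i). Lemma \ref{L3} shows that (i) implies (ii). We now assume (ii) and prove (iii). Curl changes sign with the orientation, and $\curl_{c^2g}=c^{-1}\curl_g$ for constants $c>0$. So we may take $\lambda=1$.

All norms and operators refer to $g_0$ unless indicated otherwise. In this section a \emph{flat} tensor is one that is smooth on $\M$ and flat at every boundary point. Fix a smooth function $z\geq 0$ on $\M$ that is positive on $M$ and equals the distance to $\partial\M$ near $\partial\M$. On $1$-forms put $D:=\star d$, and let $\Delta=D^2+dd^*$ be the Hodge Laplacian.

Let $A$ be a smooth, symmetric, positive definite endomorphism of $T^*\M$. In $g_0$-orthonormal frames, the formula $g=(\det A)A^{-1}$ defines a metric. Every metric arises in this way, from $A=\sqrt{\det g}\,g^{-1}$, and $\star_g=\star A$ on $1$-forms. It therefore suffices to find a $1$-form $\alpha$ and such an $A$ with
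\begin{equation}\label{goal}
D\alpha=A\alpha\ \text{ on }\M,\qquad A-I\text{ flat},\qquad\alpha=g_0(Y,\cdot)\ \text{ along }\partial\M .
\end{equation}
Indeed, then $d\alpha=\star_g\alpha$, and the $g$-dual of $\alpha$ is the required field $X$.

We start from a formal solution and correct it so that its error vanishes wherever the form is very small. The remaining error can be absorbed into $A$ on a collar. Finally we fill in the rest of the manifold.

\head{Step 1:} \textit{Claim:} There is a smooth $1$-form $\alpha_0$ on $\M$, equal to $g_0(Y,\cdot)$ along $\partial\M$, such that $e_0:=(D-1)\alpha_0$ is flat.

\head{Proof of claim:}
Near the boundary, $g_0=dz^2+h_z$. Orient $\partial\M$ so that the volume form is $dz\wedge\mathrm{vol}_{h_z}$. Let $d'$ and $\star_z$ be the differential and the Hodge star of $(\partial\M,h_z)$. For a family $\beta_z$ of $1$-forms on $\partial\M$, the form $\alpha_0:=\beta_z+(\star_zd'\beta_z)\,dz$ satisfies
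\[
d\alpha_0-\star\alpha_0=dz\wedge\big(\partial_z\beta_z-d'\star_zd'\beta_z+\star_z\beta_z\big).
\]
Set $\beta_0:=h(Y,\cdot)$. Requiring the bracket to vanish to infinite order at $z=0$ determines all $\partial_z^j\beta_z|_{z=0}$ recursively, and Borel's lemma gives a smooth family with these derivatives. Since $d'\beta_0=0$, the normal component of $\alpha_0$ vanishes on the boundary. Extend $\alpha_0$ to $\M$ by a cut-off. $\square$

\medskip
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[4,\infty)$. For an integer $\nu$, to be chosen next, define on $M$
\[
V_0:=z^{-4}\chi\big(z^{-2\nu}|\alpha_0|^2\big).
\]
Thus $V_0=0$ where $|\alpha_0|\le z^\nu$, and $V_0=z^{-4}$ where $|\alpha_0|\ge2z^\nu$. Each derivative of $V_0$ is bounded by a constant times a power of $1/z$.

\head{Step 2:} \textit{Claim:} There are $\nu\in\mathbb{N}$ and $\delta_1,C_0>0$ such that, for all $\delta\le\delta_1$ and all smooth $1$-forms $w$ with compact support in $M$,
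\begin{equation}\label{hardy}
\int_{\{z<\delta\}}z^{-4}|w|^2\le C_0\int_{\{z<\delta\}}\big(|\nabla w|^2+V_0|w|^2\big).
\end{equation}

\head{Proof of claim:}
Since $Y$ is nowhere flat, a collar can be covered by finitely many coordinate boxes $\{|x|,|y|<a,\ 0\le z<a\}$, where $(x,y)$ are boundary coordinates, with the following property. On each box there is a smooth function $F$ with $|F|\le C|\alpha_0|$ and $|\partial_x^mF|\ge c>0$ for some $m\ge0$. To obtain it, take a coefficient of $\alpha_0$ whose restriction to the boundary is not flat at the centre, rotate $(x,y)$, and shrink the box. Choose $\nu\ge1$ with $\nu\ge3m$ for all the boxes.

If $m\ge1$, then on each $x$-line the set $\{|F|\le t\}$ has measure at most $Ct^{1/m}$. Indeed, if its measure is $l>0$, it contains $m+1$ points at mutual distances at least $l/(2m)$. The $m$-th divided difference of $F$ at these points gives $c/m!\le(m+1)\,t\,(2m/l)^m$.

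Consequently, on each $x$-line at small height $z>0$, the set $\{|\alpha_0|<2z^\nu\}$ has measure at most $Cz^3$. For $m=0$ it is empty. Divide the line into intervals $I$ with $z^2\le|I|\le2z^2$. If $z<\delta_1$ and $\delta_1$ is small, then $I':=I\cap\{|\alpha_0|\ge2z^\nu\}$ has measure at least $|I|/2$. The Lipschitz function $u:=|w|$ satisfies
\[
u(x)^2\le2u(x')^2+2|I|\int_I(\partial_xu)^2\qquad(x,x'\in I).
\]
Average over $x'\in I'$, integrate over $x\in I$ and divide by $z^4$. This gives
\[
\int_Iz^{-4}u^2\le4\int_IV_0u^2+8\int_I(\partial_xu)^2 .
\]
We have $|\partial_xu|\le C|\nabla w|$ almost everywhere. Summing over the intervals, integrating in $y$ and in $z\in(0,\delta)$, and summing over the boxes proves \eqref{hardy}. $\square$

\head{Step 3:} \textit{Claim:} There is a smooth function $V$ on $M$, equal to $V_0$ near the boundary, with the following property. The operator $L:=\Delta-1+V$ has a linear right inverse $\G$ on the space of flat $1$-forms, $\|\G e\|_{L^2}\le C\|e\|_{L^2}$, and $\G Le=e$ whenever $e$ has compact support in $M$.

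\head{Proof of claim:}
By Bochner's formula, the bilinear form of $L$ is
\[
\Q(w,w')=\int_M\langle\nabla w,\nabla w'\rangle+\mathrm{Ric}(w,w')+(V-1)\langle w,w'\rangle .
\]
Choose $\kappa>0$ with $\mathrm{Ric}-1\ge-\kappa$, and $\delta_2\in(0,\delta_1]$ with $4C_0\kappa\delta_2^4\le1$. Let $V:=V_0+V_1$, where $V_1\ge0$ is smooth on $\M$, vanishes near the boundary, and is at least $\kappa+1$ on $\{z\ge\delta_2\}$. For compactly supported $w$, inequality \eqref{hardy} gives
\[
\Q(w,w)\ge\frac12\int_M|\nabla w|^2+\frac1{4C_0}\int_{\{z<\delta_2\}}z^{-4}|w|^2+\int_{\{z\ge\delta_2\}}|w|^2\ge c\|w\|_H^2,
\]
where $\|w\|_H^2:=\int_M(|\nabla w|^2+z^{-4}|w|^2)$. Let $H$ be the completion of the compactly supported forms in this norm. The form $\Q$ is bounded and coercive on $H$. By the Lax--Milgram lemma, for each flat $e$ there is a unique $w=:\G e\in H$ with $Lw=e$. It is smooth on $M$ and satisfies the $L^2$ bound. Uniqueness gives $\G Le=e$ for compactly supported $e$.

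To see that $w$ is flat we use Agmon's method \cite{Ag}. For $k\in\mathbb{N}$ and $\tau>0$, the function $\psi:=(z+\tau)^{-k}$ is smooth on $\M$, so $\psi w$ and $\psi^2w$ lie in $H$. We have $\Q(\psi w,\psi w)=\Q(w,\psi^2w)+\int|d\psi|^2|w|^2$ and $|d\psi|\le Ck\psi/z$. Hence
\[
c\int_Mz^{-4}\psi^2|w|^2\le\int_M\psi^2|e||w|+Ck^2\int_Mz^{-2}\psi^2|w|^2 .
\]
The first term on the right is at most a quarter of the left side plus $C\int z^{4-2k}|e|^2$, which is finite. The part of the second term where $Ck^2z^2\le c/4$ is at most another quarter of the left side. The remaining part is bounded independently of $\tau$. Letting $\tau\to0$, we obtain $z^{-k}w\in L^2$ for every $k$.

Suppose that $z^{-k}\nabla^iw\in L^2$ for all $k$ and all $i\le j$. The derivatives of $V$ grow at most like powers of $1/z$, so the same is true of $\Delta w=e+(1-V)w$. Apply the interior elliptic estimates for $\Delta$ on a family of balls with bounded overlap and radii comparable to $z$. By scaling, their constants are bounded by powers of $1/z$. Hence $z^{-k}\nabla^iw\in L^2$ for all $k$ and all $i\le j+2$. By induction and Sobolev embedding on the same balls, every derivative of $w$ is $O(z^k)$ for every $k$. So $w$ extends to a flat form. $\square$

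\medskip
Put $R:=D+1-dd^*$ and $T:=R\G$. Since $Dd=0$, we have $(D-1)R=\Delta-1$. Thus $T$ maps flat forms to flat forms, and
\begin{equation}\label{res}
(D-1)Te=e-V\G e .
\end{equation}

\head{Step 4:} \textit{Claim:} There are a small $\delta>0$ and a smooth $1$-form $\alpha$ on $\M$, without zeros on $\Sigma:=\{z=\delta\}$, such that $\alpha-\alpha_0$ and $\rho:=(D-1)\alpha$ are flat and, on $\{0<z\le2\delta\}$,
\begin{equation}\label{small}
|\alpha-\alpha_0|\le\tfrac18z^\nu,\qquad|\rho|\le\tfrac18z^\nu,\qquad\rho=0\ \text{ wherever }|\alpha_0|\le z^\nu .
\end{equation}

\head{Proof of claim:}
Choose $\delta$ so small that $\{z\le2\delta\}$ is a collar on which $V=V_0$ and on which the flat forms $Te_0$ and $V\G e_0$ have norm at most $z^\nu/16$. Let $O:=\{z>2\delta\}$. We first show, by the duality argument familiar from Runge approximation, that for every $q\in\Sigma$
\begin{equation}\label{span}
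\{(Te)(q)\mid e\in C_c^\infty(O;T^*M)\}=T_q^*M .
\end{equation}
Suppose that $\xi\neq0$ is orthogonal to the left side. By the $L^2$ bound for $\G$ and interior estimates, $\varphi(e):=\langle\xi,(Te)(q)\rangle$ defines a distributional $1$-form on $M$. It vanishes on $O$. Since $L$ is formally self-adjoint, every test form $e$ satisfies
\begin{equation}\label{dist}
(L\varphi)(e)=\varphi(Le)=\langle\xi,(Re)(q)\rangle .
\end{equation}
So $\varphi$ is a smooth solution of $L\varphi=0$ on the connected set $M\setminus\{q\}$. Locally its components satisfy $|\Delta\varphi_i|\le C\sum_j(|\varphi_j|+|d\varphi_j|)$. By Aronszajn's theorem \cite{Ar}, a solution of such inequalities that vanishes on a non-empty open subset of a connected manifold vanishes everywhere. Hence $\varphi$ is supported at $q$.

In normal coordinates at $q$, $\varphi$ is therefore a finite combination of derivatives of the Dirac mass. The right side of \eqref{dist} is such a combination of order exactly two, with leading symbol $\pm\langle\xi,\zeta\rangle\zeta$. In particular $\varphi\ne0$. If $\varphi$ has order $j$ and leading symbol $\eta(\zeta)$, then $L\varphi$ has order $j+2$ and leading symbol $\pm|\zeta|^2\eta(\zeta)$. So $j=0$, $\eta$ is a non-zero constant vector, and $|\zeta|^2\eta=\pm\langle\xi,\zeta\rangle\zeta$ for all $\zeta\in\R^3$. This is false for $0\ne\zeta\perp\xi$, which proves \eqref{span}.

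By compactness there are $e_1,\dots,e_n$, supported in $O$, such that the $Te_j$ span $T_q^*M$ at every $q\in\Sigma$. For $s\in\R^n$ put
\[
e(s):=-e_0+\sum_{j=1}^ns_je_j,\qquad\alpha_s:=\alpha_0+Te(s).
\]
By the spanning property, $\{(q,s)\in\Sigma\times\R^n\mid\alpha_s(q)=0\}$ is empty or a submanifold of dimension $2+n-3=n-1$. Its projection to $\R^n$ is a null set. So there are arbitrarily small $s$ for which $\alpha:=\alpha_s$ has no zero on $\Sigma$. By \eqref{res}, $\rho=-V_0\G e(s)$ on $\{0<z\le2\delta\}$. Hence $\rho$ is flat and has the last property in \eqref{small}. The two bounds in \eqref{small} hold for small $s$, because the $Te_j$ and $V_0\G e_j$ are flat. $\square$

\head{Step 5:} \textit{Claim:} On $\{z<2\delta\}$ there is a smooth, symmetric, positive definite $A$ with $D\alpha=A\alpha$ and $A-I$ flat.

\head{Proof of claim:}
On the open part of $\{0<z<2\delta\}$ where $|\alpha_0|>z^\nu/2$, we have $|\alpha|\ge3z^\nu/8$ by \eqref{small}. There we define the symmetric endomorphism
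\[
E:=\frac{\rho\otimes\alpha+\alpha\otimes\rho}{|\alpha|^2}-\frac{\langle\rho,\alpha\rangle}{|\alpha|^4}\,\alpha\otimes\alpha .
\]
On the open part where $|\alpha_0|<z^\nu$ we put $E:=0$. These two sets cover $\{0<z<2\delta\}$, and $\rho$ vanishes on the second. So $E$ is well defined and smooth, and $E\alpha=\rho$.

Every derivative of $E$ is bounded by a finite sum of derivatives of $\rho$ times powers of $1/z$. Hence $E$ extends flatly to the boundary. Where $\rho\ne0$ we have $|\alpha|\ge7z^\nu/8$, so the operator norm of $E$ is at most $3|\rho|/|\alpha|\le3/7$. Take $A:=I+E$. $\square$

\head{Step 6:} \textit{Claim:} The restriction of $(\alpha,A)$ to a smaller collar extends to a solution of \eqref{goal}.

\head{Proof of claim:}
Choose $\eta\in(0,\delta)$ so that $\alpha$ has no zeros in $\{|z-\delta|\le\eta\}$. There $\alpha\wedge d\alpha=\langle\alpha,A\alpha\rangle\,\mathrm{vol}>0$, so $\alpha$ is a positive contact form. Keeping $\alpha$ unchanged near $\{z\le\delta\}$, perturb it so that its zeros $q_1,\dots,q_l$ in $\{z>\delta\}$ are non-degenerate and hence finite in number.

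The Euclidean ABC field
\[
u=(\sin x_3+\cos x_2,\ \sin x_1+\cos x_3,\ \sin x_2+\cos x_1)
\]
satisfies $\curl u=u$ and vanishes at $-\frac\pi4(1,1,1)$. Its Jacobian there has eigenvalues $\sqrt2$, $-1/\sqrt2$, $-1/\sqrt2$. Thus $u$ and $-u$ provide non-degenerate zeros of index $+1$ and $-1$. Maps $S^2\to\R^3\setminus\{0\}$ of equal degree are homotopic. So we can change $\alpha$ in a small ball around each $q_j$, without creating further zeros, until it equals $u^\flat$ or $-u^\flat$ in a positively oriented chart near $q_j$.

We now use the following theorem of \cite{El}, in the form given in \cite[Theorem 1.1]{BEM}. \emph{An almost contact structure on a manifold $W$ that is a genuine contact structure near a closed set $W_0\subset W$ is homotopic, relative to $W_0$, to a contact structure.}

Take $W:=\{z>\delta-\eta\}\setminus\{q_1,\dots,q_l\}$. Let $W_0$ be the union of $W\cap\{z\le\delta\}$ and small punctured closed balls around the $q_j$. Interpolating between $d\alpha$ and $\star\alpha$ gives a $2$-form $\Omega$ on $W$ with $\alpha\wedge\Omega>0$, equal to $d\alpha$ near $W_0$. The theorem, applied to $(\alpha,\Omega)$, yields a contact structure equal to $\ker\alpha$ on $W_0$. It is positive and co-oriented, since the homotopy preserves these properties. After multiplication by a positive function, a form defining it agrees with $\alpha$ on $W\cap\{z\le\delta-\eta/2\}$ and near the $q_j$. Replace $\alpha$ on $W$ by this form. Then $\alpha$ is smooth on $\M$, and $\alpha\wedge d\alpha>0$ on $W$.

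A smooth, symmetric, positive definite solution $A$ of $D\alpha=A\alpha$ now exists on each set of an open cover of $\M$.
\begin{itemize}
\item On $\{z<\delta-\eta/2\}$ it is given by Step 5.
\item Near $q_j$ we take the endomorphism corresponding to the Euclidean metric of the chart.
\item On $W$, the form $b:=D\alpha$ satisfies $\langle\alpha,b\rangle>0$. In the spirit of \cite{EG} we take
\[
A=\frac{b\otimes b}{\langle\alpha,b\rangle}+I-\frac{\alpha\otimes\alpha}{|\alpha|^2}.
\]
It is positive definite because no non-zero multiple of $\alpha$ is orthogonal to $b$.
\end{itemize}
The conditions on $A$ are convex, so a partition of unity gives a global solution. Only the first set meets $\{z<\delta-\eta\}$, so $A-I$ is still flat. This proves \eqref{goal} and Theorem \ref{T5}. $\square$

\section{Proof of Corollary \ref{C6}}
Identify each boundary component with the unit sphere $S^2\subset\R^3$, so that the circle in (i) is the equator of the first component. Choose $g_0$ inducing the round metrics. By Theorem \ref{T5}, it suffices to give a function $f$ on $\partial\M$ with nowhere flat differential whose gradient has the stated property.

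On all components but the first we take $f=x_3$. On the first we use the longitude $\theta$ and the height $x_3$ as coordinates away from the poles. Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-\frac12,\frac12]$. In both examples below, the poles are non-degenerate critical points.

\head{Proof of (i):}
Let $a(\theta)\ge0$ be smooth with zero set $Z$, and so small that $a\,|(x_3\chi)'|<\frac34$. Put
\[
f:=x_3^3+a(\theta)\,x_3\chi(x_3).
\]
Then $\partial f/\partial x_3$ is positive except on $Z$, and $df=0$ on $Z$. There $\partial^3f/\partial x_3^3=6$. So $df$ is nowhere flat, and it vanishes exactly on $Z$ and at the $2N$ poles. $\square$

\head{Proof of (ii):}
Let $b$ be a smooth function on the circle with $b(\theta)=-e^{-1/\theta^2}$ near $\theta=0$, and so small that $|b\chi'|<1$. Put
\[
f:=-x_3^2+b(\theta)\chi(x_3).
\]
Apart from the poles, all critical points lie on the equator, where $\partial^2f/\partial x_3^2=-2$. So $df$ is nowhere flat. The equator is invariant, and on it $\dot\theta=b'(\theta)$. For small $\theta_0>0$, the segment from $\theta_0$ to $\theta_0/2$ has length $\theta_0/2$ and circulation at most $e^{-1/\theta_0^2}$. Letting $\theta_0\to0$ proves (ii). $\square$

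\end{document}
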